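\documentclass[amssymb,aps,amsmath,pra]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pc}{p_{\rm cheat}}
\newcommand{\stmt}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\medskip}

\begin{document}

\title{Optimal quantum seals without entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum seal should let anyone read a message, and let its owner find out whether
this has happened. Reliable detection is known to be impossible if the message can
be read exactly. For strings that can be read up to a prescribed distortion, we
determine the best exponential rate, over all seals, at which the probability of
reading without being caught can decay. The answer is a single-letter formula, valid
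for every memoryless source and every fraction of the information that the cheater
seeks. It is attained, against all coherent attacks, by unentangled qubits that are
read and verified one at a time. We also obtain a finite-length bound with the best
possible constant for a seal with one qubit per bit, and the optimal exponent for
sealing quantum data.
\end{abstract}

\maketitle

\paragraph{Introduction:}
A wax seal does not stop anyone from opening a letter, but it ensures that the opening
will be noticed. Classical data can be copied without trace, and Bechmann-Pasquinucci
therefore proposed sealing it in quantum states \cite{bech}. Singh and Srikanth
\cite{ss} gave a particularly simple version. Code qubits in the computational basis
are hidden among seal qubits in the diagonal basis, a majority vote recovers the
message, and no step uses entanglement. They sealed quantum data by encrypting it and
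sealing the key. Their argument against coherent attacks rests on a small
Hilbert-Schmidt distance, which in high dimension does not imply indistinguishability.
In fact no seal that is reliably and exactly readable is secure \cite{bdm,he05,chau06}.
If an honest reader obtains the message with probability $p$, a cheater can obtain it
and pass verification with probability $p^2$. The optimal trade-off for guessing the
entire message was found by Chau \cite{chau07} and revisited by Kimmel and Kolkowitz
\cite{kk}.

These results leave room for long strings that are read with a small fraction $\delta$
of errors, as G.~P. He observed \cite{he06}. He encoded each bit in a slightly rotated
qubit. For attacks that project onto a span of computational basis states, he bounded
the probability of gaining $\ell$ bits undetected by $2^{-\ell}\prod_i 2\cos^2\theta_i$,
where the $\theta_i$ are the rotation angles. For $n$ bits with error rate $0.05$ each,
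this exceeds one unless $\ell>0.92n$. The ensuing exchange \cite{he07,chaureply}
showed that the verdict on security depends on how much reading error is allowed; see
also Ref.~\cite{nty}. To our knowledge, the best security compatible with a given
error rate has not been determined.

In this article we determine it, at the level of exponents, and attain it with the
resources of Ref.~\cite{ss}: the four states $|0\rangle,|1\rangle,|\pm\rangle$ and
single-qubit measurements. The qubits will not carry message letters. They carry the
switch settings of a network that shuffles the message.

Several ingredients come from classical cryptography and information theory. Measuring
secrecy by the exponent of a successful approximate guess follows
Refs.~\cite{iw,wm}. The information quantity in our formula is the sum of two
coordinates of the tension region of Prabhakaran and Prabhakaran \cite{pp}. Our
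estimate for graphs of strings is related to those of Yu, Anantharam and Chen
\cite{yac}, and hiding data in a product of random permutations recalls Kilian's
technique \cite{kilian}.

\paragraph{The sealing problem:}
The message $x\in\cX^n$ has independent letters with a distribution $P$ of full support.
A reading is a string $y\in\cY^n$, and both alphabets are finite. The quality of a
reading is measured by $d(x,y)=\sum_i d(x_i,y_i)$, where $d\ge0$ and every $a\in\cX$
has a letter $a^*\in\cY$ with $d(a,a^*)=0$. Logarithms are to base 2, and $h$ is the
binary entropy.

In a general seal, Alice prepares a state $|\psi_x\rangle$ of a private and a public
register. Her register contains her classical records and a purification. Her test is
any measurement, depending on $x$, that accepts $|\psi_x\rangle$ with certainty. A
publicly known POVM $\{\Pi_y\}$ on the public register gives the reading $y$ with
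probability $W_n(y|x)$. A family of seals is \emph{$\delta$-readable} if
\be
\label{readable}
\min_x\sum_{y:\,d(x,y)\le n\delta}W_n(y|x)\ \ge\ 2^{-o(n)}.
\ee
This weak requirement strengthens our impossibility result. Our main scheme will meet
the distortion bound with certainty.

A cheater, Bob, applies any quantum instrument to the public register, returns the
register, and names a set $A\subseteq\cX^n$, his \emph{claim}. We fix one of two goals,
which determines the claims he may make.
\begin{itemize}
\item \emph{List goal} with rate $r\ge0$: any $A$ with $|A|\le2^{nr}$. This places no
restriction on the kind of partial information he seeks.
\item \emph{Distortion goal} with level $\Delta\ge0$: any ball
$A=\{x:d(x,\hat y)\le n\Delta\}$ with $\hat y\in\cY^n$.
\end{itemize}
Let $\pc$ be the largest probability that $x\in A$ \emph{and} Alice accepts. The joint
event is needed because Bob can always toss a coin to choose between reading and doing
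nothing \cite{he07}. Keeping a quantum memory until after the verdict does not help
him. Only the accepting branch counts, and the measurement he would make in that branch
commutes with Alice's test.

Let $(X,Y)$ be a pair of letters with law $V$, and let $U$ be a finite-valued variable
jointly distributed with them. Call $U$ \emph{admissible} if $H(X|U)\le r$ (list goal),
or if $\EE\,d(X,\phi(U))\le\Delta$ for some function $\phi$ (distortion goal). Put
\be
\Theta(U)=I(X;U|Y)+I(Y;U|X),\qquad \tau(V)=\inf_{U\ {\rm admissible}}\Theta(U),
\ee
and
\be
\label{E}
E=\inf_Q\Big\{D(Q\|P)+\max_{W:\ \EE_{QW}d\le\delta}\tau(QW)\Big\}.
\ee
Here $Q$ is a law on $\cX$, $W$ is a channel from $\cX$ to $\cY$, and $QW$ is their
joint law. The choice $U=X$ shows that $\tau\le\log|\cX|$, and so $E\le\log|\cX|$.

\stmt{Theorem 1}{(a) For all $2\le m\le n$ there is a seal consisting of public
classical data and $O(m^3n)$ qubits, each in one of the states
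$|0\rangle,|1\rangle,|\pm\rangle$. It is read in the computational basis, always with
$d(x,y)\le n\delta$, and verified in the diagonal basis. It satisfies
\be
\label{upper}
\pc\le2^{-n[E-O(\eta)]},\qquad\eta=\frac{\log m}{m}.
\ee
The implied constants depend only on $|\cX|$ and $|\cY|$.
(b) Every $\delta$-readable family of seals, of any dimension and with any amount of
entanglement, has $\pc\ge2^{-n[E+o(1)]}$.}

Thus $E$ is the optimal exponent. A linear number of qubits comes within any given
margin of it, and letting $m$ grow arbitrarily slowly attains it.

We use the standard estimates for types, that is, empirical distributions \cite{ck}.
There are polynomially many types. The set $\cT_Q$ of strings of type $Q$ has size
$2^{nH(Q)}$ and probability $2^{-nD(Q\|P)}$. The strings having a given joint type
with a fixed string number $2^{nH}$, where $H$ is the conditional entropy. Each of
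these three expressions is an upper bound that is tight up to a polynomial factor.

We also need continuity. If two laws are within total variation distance $\epsilon$,
their conditional entropies $H(X|\,\cdot\,)$ differ by at most
$2\epsilon\log|\cX|+(1+\epsilon)h(\epsilon/(1+\epsilon))$, whatever the size of the
conditioning alphabet \cite{winter}. Since
\be
\label{thetaH}
\Theta(U)=H(X|Y)+H(Y|X)-H(X|YU)-H(Y|XU),
\ee
their values of $\Theta$ differ by $O(\epsilon\log(2/\epsilon))$.

To \emph{trim} a law of $(X,Y,U)$, lower any of its masses and place the missing total
on triples $(a,b,\langle a\rangle)$, where the $\langle a\rangle$ are new values of $U$.
Trimming preserves admissibility. Indeed, the new values contribute no entropy, and no
distortion if $\phi(\langle a\rangle)=a^*$. The contribution of the old values is
nondecreasing in each mass $p(a,u)$; for the entropy, the partial derivative is
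$\log[p(u)/p(a,u)]\ge0$. Now let $V,V'$ be at distance $\epsilon$. An admissible
extension of $V'$ can be trimmed to an extension of $V$, at distance $\epsilon$ from it,
by keeping the masses $\min\{V(a,b),V'(a,b)\}V'(u|a,b)$. Hence
\be
\label{cont}
|\tau(V)-\tau(V')|=O(\epsilon\log(2/\epsilon)).
\ee
In particular, the maximum in Eq.~(\ref{E}) is attained, by some channel $W_Q$.

\paragraph{A shuffling scheme:}
Alice makes a noisy copy of $x$, shuffles it through a sequence of switches, and
publishes the result $z$. Each switch either exchanges two positions or leaves them
alone, and its setting is stored in one qubit. To choose the state of that qubit, she
follows the \emph{noiseless} message through the network. If the two letters entering
the switch differ, its setting matters, and she stores it in a code qubit $|0\rangle$ or
$|1\rangle$. If they agree, she uses a seal qubit $|\pm\rangle$. A reader measures all
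the settings and undoes the shuffle. The random outcomes of the seal qubits move the
errors around without changing their number.

For example, let $x=0001$ have the noisy copy $1001$. Let the switches be $(12)$, $(34)$,
$(14)$, with settings $0,1,0$. Only the second meets unequal letters of $x$. Alice
therefore publishes $z=1010$ and the state $|\pm\rangle|1\rangle|\pm\rangle$. The
possible outcomes $w$ and readings $y$ are
\be
\begin{array}{lll}
w=010:\ \ y=1001,&\qquad&w=011:\ \ y=0011,\\
w=110:\ \ y=0101,&&w=111:\ \ y=0011.
\end{array}
\ee
Each reading has exactly one error, and the sealed state is a superposition over them.

In general, let $x$ have type $Q$, and write $W=W_Q$ and $V=QW$. Cut the positions into
$\lceil n/m\rceil$ blocks of length $m$, the last possibly shorter. Define
$S(x)\subseteq\cY^n$ by the following rule. If a letter $a$ occurs $n_a$ times in a block
of $x$, then each $b\ne a^*$ occupies exactly $\lfloor n_aW(b|a)\rfloor$ of those
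positions in $y$, and $a^*$ occupies the rest.

The rounding only lowers the distortion, so $d(x,y)\le n\delta$ for all $y\in S(x)$. The
joint type of $(x,y)$ is within $O(1/m)$ of $V$. Counting within each block, at a cost of
$O(\log m)$ bits per block, gives
\be
\label{Ssize}
\log|S(x)|\ge n[H_V(Y|X)-O(\eta)].
\ee
Note also that $S(\pi x)=\pi S(x)$ for every permutation $\pi$ of the positions that
preserves each block.

\paragraph{Encoding, reading and verification:}
Let $c=\lceil1+\log|\cX|+\log|\cY|\rceil$. For each block of length at least two, Alice
draws $cm^4$ independent uniform transpositions of its positions. She lists them, block
by block, as $t=(t_1,\ldots,t_N)$, so that $N\le2cm^3n$. For $w\in\{0,1\}^N$ put
$\pi_w=t_N^{w_N}\cdots t_1^{w_1}$. The protocol is as follows.
\begin{enumerate}
\item Alice draws $y^0\in S(x)$ and $w^0\in\{0,1\}^N$ uniformly and independently. She
publishes $t$ and $z=\pi_{w^0}y^0$.
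\item She computes the trajectory $x^{(0)}=x$, $x^{(j)}=t_j^{w^0_j}x^{(j-1)}$, and the set
$J=\{j:t_jx^{(j-1)}=x^{(j-1)}\}$. She prepares qubit $j$ in $|w^0_j\rangle$ if
$j\notin J$, and in $|\pm\rangle$ with an independent secret random sign if $j\in J$.
\item A reader measures all qubits in the computational basis, obtains $w$, and outputs
$y=\pi_w^{-1}z$.
\item To verify, Alice measures the qubits in $J$ in the diagonal basis and accepts if
all signs are unchanged.
\end{enumerate}
Call $\kappa=(x,t,w^0,y^0)$ the \emph{record}; it does not include the signs. Given
$\kappa$, the honest outcome $w$ is uniform on the cube $C$ of strings that agree with
$w^0$ outside $J$. We need the law of the reading both without and with knowledge of
the record.

\stmt{Lemma 1}{Given $x$, the variables $t,w,y$ of an honest reading are independent and
uniform, with $y$ ranging over $S(x)$. In particular $d(x,y)\le n\delta$ always.}

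For fixed $x$ and $t$, the cube $C$ consists exactly of the strings that give the same
trajectory as $w^0$. The possible cubes therefore partition $\{0,1\}^N$. Given the cube,
$w^0$ is uniform on it, and $z$ is uniform on $S(x^{(N)})$ independently of $w^0$. Thus
$(t,w,z)$ has the law of $(t,w^0,z)$, and so $(t,w,y)$ has the law of $(t,w^0,y^0)$.
\hfill$\square$

\stmt{Lemma 2}{For each type $Q$ there is a number $\beta\le2^{-n[H_V(Y|X)-O(\eta)]}$
such that, for all $x\in\cT_Q$, we have $1/|S(x)|\le\beta$ and, except with probability
at most $|\cX|^{-n}$ over the rest of the record, $\max_y\Pr[y|\kappa]\le\beta$.}

Put $g_j=t_j^{w^0_j}\cdots t_1^{w^0_1}$ and $s_j=g_{j-1}^{-1}t_jg_{j-1}$. Conditioned on
$w^0$ and the earlier switches, $s_j$ is a uniform transposition of its block. The $s_j$
are therefore independent, and $j\in J$ exactly when $s_jx=x$. With $e=w\oplus w^0$,
induction on the number of switches gives $\pi_w=g_Ns_N^{e_N}\cdots s_1^{e_1}$, and hence
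$y=s_1^{e_1}\cdots s_N^{e_N}y^0$. As a vector in $\ell^2(S(x))$, the law of $y$ given
$\kappa$ is thus $M_1\cdots M_N\mathbf{1}_{y^0}$. Here $M_j$ is the orthogonal projector
$(\hat I+s_j)/2$ if $s_jx=x$, and $M_j=\hat I$ otherwise.

This law is a product over blocks, and for fixed $x$ its factors are independent.
Consider one block, with its factor $S'$ of $S(x)$ and its law $\mu$ on $S'$. We may
assume $|S'|>1$. In any unitary representation of the symmetric group on $k\ge2$ points,
the operator $\sum_s(\hat I-s)$, summed over transpositions, has the invariant vectors as
its kernel and all other eigenvalues at least $k$ \cite{ds}. Apply this to the positions
of each letter $a$ in the block. The resulting operators commute, and the corresponding
groups together act transitively on $S'$. Their sum is therefore at least 2 on vectors
$f$ orthogonal to the constants. For such $f$,
\be
\EE\|M_jf\|^2=\EE\langle f,M_jf\rangle
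\le\Big(1-\binom m2^{-1}\Big)\|f\|^2\le\Big(1-\frac2{m^2}\Big)\|f\|^2 .
\ee
Iterating gives $\EE\|\mu-\mu_{\rm unif}\|^2\le\exp(-2cm^2)$.

Call the block bad if $\max\mu>2/|S'|$. Since $|S'|\le|\cY|^m$, Markov's inequality bounds
the probability of this by $|\cY|^{2m}\exp(-2cm^2)\le2^{-cm^2}$. By a union bound over sets
of blocks, more than $n/m^2$ blocks are bad with probability at most
$2^n2^{-cn}\le|\cX|^{-n}$. Otherwise
$\max_y\Pr[y|\kappa]\le2^{\lceil n/m\rceil}|\cY|^{n/m}/|S(x)|$. Take $\beta$ to be the
maximum of the last expression over $x\in\cT_Q$, and use Eq.~(\ref{Ssize}).
\hfill$\square$

\paragraph{Delegated and noisy verification:}
Anyone who is given $J$ and the signs can verify. Since $J$ depends on $x$, such a
verifier must be trusted with the message.

Some noise can be tolerated. One wrong reading outcome multiplies $\pi_w$ by a
transposition, so it changes at most two letters of $y$. Suppose also that the verifier
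allows up to $\epsilon N$ wrong signs, with $\epsilon\le1/2$. Showing a given pattern of
wrong signs is the same as passing the strict test after applying $\hat Z$ to those
qubits, which Bob could do himself. A union bound over patterns shows that $\pc$ grows by
a factor of at most $2^{Nh(\epsilon)}$. For fixed $m$, a sufficiently small constant noise
rate thus has an arbitrarily small effect on the distortion per letter and on the
exponent.

\paragraph{Security against coherent attacks:}
We now prove Theorem 1(a). Bob's instrument has Kraus operators $K_{A,i}$ on the $N$
qubits, where $A$ is his claim. They may depend on $t$ and $z$. For each $t,z,w$, the
numbers $p(A|t,z,w)=\sum_i\|K_{A,i}|w\rangle\|^2$ form a probability distribution over
claims.

First we average over the signs $\zeta\in\{0,1\}^J$. The sealed state is
$|\psi_\zeta\rangle=|C|^{-1/2}\sum_{w\in C}(-1)^{\zeta\cdot w}|w\rangle$. The accepting
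subspace has the orthonormal basis $\hat X^{e'}|\psi_\zeta\rangle$, with $e'$ supported
outside $J$. For any operator $K$,
\be
\langle\psi_\zeta|\hat X^{e'}K|\psi_\zeta\rangle
=\sum_{e''\in\{0,1\}^J}(-1)^{\zeta\cdot e''}\,
\EE_{w\in C}\langle w\oplus e'\oplus e''|K|w\rangle .
\ee
Apply Parseval's identity and then the Cauchy-Schwarz inequality. For any positive
function $v$ of the reading $y=\pi_w^{-1}z$, we obtain
\be
\label{cs}
\Pr[{\rm accept},A\,|\,\kappa]
=\sum_i\sum_{e\in\{0,1\}^N}\big|\EE_{w\in C}\langle w\oplus e|K_{A,i}|w\rangle\big|^2
\le\EE_{w\in C}[v(y)]\;\EE_{w\in C}\Big[\frac{p(A|t,z,w)}{v(y)}\Big].
\ee

Next we choose $v$. Condition on the type $Q$, so that $x$ is uniform on $\cT_Q$, and let
$\mathcal S=\bigcup_{x\in\cT_Q}S(x)$. For each claim $A$, form the bipartite graph on
$A\cap\cT_Q$ and $\mathcal S$ in which $x$ is joined to the elements of $S(x)$. Let
$\lambda_A$ be its largest adjacency eigenvalue. Taking a Perron vector on each connected
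component gives positive weights $\xi_A$ and $v_A$ with
\be
\label{perron}
\sum_{y\in S(x)}v_A(y)\le\lambda_A\xi_A(x),\qquad
\sum_{x\in A\cap\cT_Q:\ y\in S(x)}\xi_A(x)\le\lambda_Av_A(y).
\ee

Call a record good if $\max_y\Pr[y|\kappa]\le\beta$. For a good record with $x\in A$, the
first factor on the right of Eq.~(\ref{cs}), with $v=v_A$, is at most
$\beta\lambda_A\xi_A(x)$. We insert this bound and then average the second factor over
all records, good or not. By Lemma 1, that average given $x$ is
$|S(x)|^{-1}\sum_{y\in S(x)}\bar p(A|y)/v_A(y)$, where
$\bar p(A|y)=\EE_{t,w}\,p(A|t,\pi_wy,w)$ does not depend on $x$. Therefore
\begin{eqnarray}
\Pr[\mbox{Bob wins and $\kappa$ is good}\,|\,Q]
&\le&\frac{\beta^2}{|\cT_Q|}\sum_A\lambda_A\sum_{x\in A\cap\cT_Q}\xi_A(x)
\sum_{y\in S(x)}\frac{\bar p(A|y)}{v_A(y)}\nonumber\\
&\le&\frac{\beta^2}{|\cT_Q|}\sum_{y\in\mathcal S}\sum_A\lambda_A^2\,\bar p(A|y)
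\ \le\ \frac{\beta^2|\mathcal S|}{|\cT_Q|}\max_A\lambda_A^2 .
\label{win}
\end{eqnarray}

It remains to bound $\lambda_A$, which we may assume is positive. Take a component on
which it is attained, and normalize $\xi_A$ and $v_A$ there to unit Euclidean length.
Draw an edge $(\mathbf X,\mathbf Y)$ of this component with probability
$\xi_A(x)v_A(y)/\lambda_A$, as in Parry's construction \cite{parry}. The marginals are
$\xi_A^2$ and $v_A^2$, so
\be
\label{parry}
\log\lambda_A^2=2H(\mathbf{XY})-H(\mathbf X)-H(\mathbf Y).
\ee
Let $\iota$ be an independent uniform position. Put $X'=\mathbf X_\iota$,
$Y'=\mathbf Y_\iota$ and $U=(\iota,\mathbf X_{<\iota},\mathbf Y_{<\iota})$. The chain rule
gives
\be
\label{chain}
H(\mathbf{XY})=nH(X'Y'|U),\qquad H(\mathbf X)\ge nH(X'|U),\qquad H(\mathbf Y)\ge nH(Y'|U).
\ee
This $U$ is admissible. For the list goal, $nH(X'|U)\le\log|A|\le nr$. For the distortion
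goal, take $\phi(U)=\hat y_\iota$, where $\hat y$ is the centre of $A$. Moreover, the law
of $(X',Y')$ is an average of joint types, so it is within $O(1/m)$ of $V$.
Equations (\ref{parry}), (\ref{chain}), (\ref{thetaH}) and (\ref{cont}) now give
\be
\frac1n\log\lambda_A^2\le H(X'|Y'U)+H(Y'|X'U)\le H_V(X|Y)+H_V(Y|X)-\tau(V)+O(\eta).
\ee

Counting types gives $\log|\mathcal S|\le n[H_V(Y)+O(\eta)]$ and
$\log|\cT_Q|\ge n[H_V(X)-O(\eta)]$. Polynomial factors are absorbed here because
$\log n=O(n\eta)$. The logarithm of the right side of Eq.~(\ref{win}), divided by $n$, is
thus at most
\be
-2H_V(Y|X)+H_V(Y)-H_V(X)+H_V(X|Y)+H_V(Y|X)-\tau(V)+O(\eta)=-\tau(V)+O(\eta).
\ee
Summing over types and adding the records that are not good, we find
\be
\label{sumQ}
\pc\le|\cX|^{-n}+\sum_Q2^{-n[D(Q\|P)+\tau(QW_Q)-O(\eta)]} .
\ee
Since $E\le\log|\cX|$, this proves Eq.~(\ref{upper}). Note that Eq.~(\ref{sumQ}) holds for
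any choice of channels $W_Q$ with distortion at most $\delta$. \hfill$\square$

\paragraph{Optimality of the scheme:}
To prove Theorem 1(b), we attack an arbitrary seal with a weakened form of its reading
measurement. Let $f_k\ge0$ be functions on $\cY^n$ with $\sum_kf_k(y)^2\le1$ for all $y$,
and put $K_k=\sum_yf_k(y)\Pi_y$. In terms of the isometry
$L=\sum_y\sqrt{\Pi_y}\otimes|y\rangle$ we have $K_k=L^\dag(\hat I\otimes f_k)L$, with
$f_k$ acting diagonally. Hence $\sum_kK_k^\dag K_k\le\hat I$, and the $K_k$ can be
completed to an instrument. Alice's accepting operator dominates
$|\psi_x\rangle\langle\psi_x|$. If Bob claims $A_k$ on outcome $k$, then
\be
\label{attack}
\pc\ \ge\ \sum_xP^n(x)\sum_{k:\,x\in A_k}\Big(\sum_yW_n(y|x)f_k(y)\Big)^2 .
\ee
Part (b) therefore follows from a purely classical statement.

\stmt{Lemma 3}{For any channels $W_n$ satisfying Eq.~(\ref{readable}), the $f_k$ and
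$A_k$ can be chosen so that the right side of Eq.~(\ref{attack}) is at least
$2^{-n[E+o(1)]}$.}

Write the supremum of the right side as $2^{-nE_n}$. Fix $Q$ and types $Q_n\to Q$. For a
joint type $V_n$, let $\omega(x)$ be the probability that $x$ and its reading have that
joint type. There are polynomially many types, so we can choose $V_n$, with first marginal
$Q_n$ and distortion at most $\delta$, such that $\omega$ has average at least $2^{-o(n)}$
on $\cT_{Q_n}$. Pass to a subsequence along which $E_n$ tends to its upper limit and $V_n$
converges. The limit is $V=QW$ for some $W$ with distortion at most $\delta$.

Fix a small $\epsilon>0$ and an admissible extension $V(a,b,u)$ with
$\Theta(U)\le\tau(V)+\epsilon$. For large $n$, trim it to an extension of $V_n$ by keeping
the masses $\lfloor n(1-\epsilon)V(a,b,u)\rfloor/n$. The result is an admissible joint type
of triples, within $2\epsilon$ of the original law. Its value of $\Theta$, say $\Theta_n$,
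is at most $\tau(V)+O(\epsilon\log(2/\epsilon))$.

Bob's outcomes $k$ are strings of $n$ values of $U$. Say that strings \emph{match} if
their joint type is the appropriate marginal of this type of triples. Let $\nu_X$, $\nu_Y$
and $\nu_{XY}$ be the numbers of $k$ that match a given $x$, $y$ and $(x,y)$ of the correct
type. Put $f_k(y)=\nu_Y^{-1/2}$ if $k$ matches $y$, and $f_k(y)=0$ otherwise. By
admissibility, the strings $x$ that match $k$ lie in an allowed claim $A_k$. For
$x\in\cT_{Q_n}$, the Cauchy-Schwarz inequality gives
\be
\sum_{k\ {\rm matching}\ x}\Big(\sum_yW_n(y|x)f_k(y)\Big)^2
\ge\frac1{\nu_X}\Big(\sum_yW_n(y|x)\sum_{k\ {\rm matching}\ x}f_k(y)\Big)^2
\ge\frac{\omega(x)^2\,\nu_{XY}^2}{\nu_X\nu_Y}.
\ee
Since $\Theta(U)=H(U|X)+H(U|Y)-2H(U|XY)$, the last expression is at least
$\omega(x)^22^{-n\Theta_n-o(n)}$. Average over $\cT_{Q_n}$, using convexity of the square,
and multiply by $P^n(\cT_{Q_n})$. Letting $\epsilon\to0$, we obtain
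$\limsup E_n\le D(Q\|P)+\tau(QW)\le D(Q\|P)+\tau(QW_Q)$. This holds for every $Q$, which
proves the lemma and Theorem 1. \hfill$\square$

\paragraph{Uniform messages:}
Let $P$ be uniform on $q$ letters, let $\cY=\cX$, and let $d$ count errors. Let $W_\delta$
be the channel that, with probability $\delta$, replaces a letter by a uniformly chosen
different one. Write $V_\delta=PW_\delta$.

\stmt{Corollary}{For $0<\delta\le1-1/q$ we have $E=\tau(V_\delta)$, and the single scheme
with $W_Q=W_\delta$ satisfies Eq.~(\ref{upper}) for all goals at once. The exponent is
positive whenever $r<\log q$ or $\Delta<1-1/q$. For $r=0$ or $\Delta=0$ it equals
$h(\delta)+\delta\log(q-1)$.}

Identify the alphabet with $\mathbb Z_q$. First let $(X,Y)$ have law $QW_\delta$, and let
$U$ be admissible. For an independent uniform shift $T$, the pair $(X+T,Y+T)$ has law
$V_\delta$, and $(U,T)$ is admissible for it. By Eq.~(\ref{thetaH}), its value of $\Theta$
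is $\Theta(U)+H(Y)-H(X)\le\Theta(U)+D(Q\|P)$. Thus
$D(Q\|P)+\tau(QW_\delta)\ge\tau(V_\delta)$. This gives $E\ge\tau(V_\delta)$ and, by
Eq.~(\ref{sumQ}), shows that $W_\delta$ achieves $\tau(V_\delta)$.

Conversely, let $X$ be uniform and $\Pr[X\ne Y]=\delta'\le\delta$. For an independent
uniform permutation $\pi$ of the alphabet, $(\pi X,\pi Y)$ has law $V_{\delta'}$. Adding
suitable independent symmetric noise $G$ gives a pair $(X',Y')=(\pi X,\pi Y+G)$ with law
$V_\delta$. Generate any admissible $U'$ from $(X',Y')$ alone. Then $U=(\pi,G,U')$ is
admissible for $(X,Y)$, and
\be
I(X;U|Y)=H(U'|Y,\pi,G)-H(U'|X'Y')\le H(U'|Y')-H(U'|X'Y')=I(X';U'|Y').
\ee
In the same way $I(Y;U|X)\le I(Y';U'|X')$. So $\tau(PW)\le\tau(V_\delta)$ for every allowed
$W$, and $E\le\tau(V_\delta)$.

Suppose that $\Theta(U)\to0$ along a sequence of extensions of $V_\delta$. This law has
full support. By Pinsker's inequality, the law of $U$ given $(X,Y)=(a,b)$ then approaches
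both its law given $X=a$ and its law given $Y=b$, for all $a,b$. Hence $X$ and $U$ approach
independence, so $H(X|U)\to\log q$ and $\Pr[X\ne\phi(U)]\to1-1/q$. This proves positivity.
Finally, if $U$ determines $X$ then $\Theta(U)\ge H(X|Y)=h(\delta)+\delta\log(q-1)$, with
equality for $U=X$. \hfill$\square$

\paragraph{Sealing with one qubit per bit:}
Theorem 1 concerns cheaters who seek a constant fraction of the information. Smaller gains
can be controlled at every length by a version of He's seal \cite{he06} with a fixed
rotation angle. Let $x\in\{0,1\}^n$ be uniform and $0<\delta<1/2$. Alice encodes $x_i$ as
$\sqrt{1-\delta}\,|x_i\rangle\pm\sqrt\delta\,|1-x_i\rangle$, with independent secret random
signs. She verifies by projecting each qubit onto its original state. A reader who uses
the computational basis gets each bit wrong with probability $\delta$. Put
\be
\rho=1-2\delta,\qquad\gamma=\frac{1-\rho^2}{1+\rho^2}.
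\ee

\stmt{Theorem 2}{For every $n$, every $\ell\ge0$ and every attack on this seal, the
probability that Alice accepts and $x$ lies in a claim of size at most $2^{n-\ell}$ is at
most $2^{-\gamma\ell}$. If an attack with outcome $k$ is accepted with probability
$p_{\rm acc}>0$, then
\be
\label{shannon}
n-H(x\,|\,k,{\rm accept})\le\gamma^{-1}\log(1/p_{\rm acc}).
\ee
No $\delta$-readable family of seals satisfies the first bound with a larger constant in
place of $\gamma$.}

Refining the outcomes only helps Bob, so let each outcome $k$ have one Kraus operator
$K_k$. Write $(-1)^{\zeta_i}$ for the $i$th sign. Qubit $i$ then has density matrix
$[\hat I+(-1)^{x_i}\rho\hat Z+(-1)^{\zeta_i}\sqrt{1-\rho^2}\,\hat X]/2$. For strings
$e,e'\in\{0,1\}^n$ with disjoint supports, let $c_k(e,e')$ be the coefficient of
$\hat X^e\hat Z^{e'}$ in the Pauli expansion of $K_k$. Put
$f_{k,e}(x)=\sum_{e'}c_k(e,e')(-1)^{e'\cdot x}$. Let $T_\rho$ be the operator that
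multiplies $(-1)^{e'\cdot x}$ by $\rho^{|e'|}$, where $|e'|$ is the Hamming weight. Pauli
terms containing $\hat Y$ have zero expectation, so averaging over the signs gives
\be
p_k(x)\equiv\Pr[k,{\rm accept}\,|\,x]=\sum_e(1-\rho^2)^{|e|}\,|T_\rho f_{k,e}(x)|^2 .
\ee

Take norms with respect to the uniform distribution. The Bonami-Beckner inequality
\cite{bonami,beckner} states that $\|T_\rho f\|_{2\alpha}\le\|f\|_2$ for
$2\alpha=1+\rho^{-2}$. It holds for complex $f$ because $|T_\rho f|\le T_\rho|f|$.
Together with the triangle inequality, it yields
\be
\label{hyper}
\sum_k\|p_k\|_\alpha\le\sum_{k,e}\|f_{k,e}\|_2^2
\le\sum_k2^{-n}\,{\rm Tr}\,K_k^\dag K_k=1 .
\ee
Since $1-1/\alpha=\gamma$, H\"older's inequality gives
$\EE[\mathbf 1_{A_k}p_k]\le2^{-\gamma\ell}\|p_k\|_\alpha$, and the first bound follows.

Shannon entropy is at least R\'enyi entropy of order $\alpha$. For each fixed accepted
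outcome $k$, the entropy of $x$ therefore falls short of $n$ by at most
$\gamma^{-1}\log(\|p_k\|_\alpha/\|p_k\|_1)$. Average this with the weights
$\|p_k\|_1/p_{\rm acc}$. Concavity of the logarithm and Eq.~(\ref{hyper}) give
Eq.~(\ref{shannon}).

For optimality, let $X,Y,U$ take the values $\pm1$. Give $(X,Y)$ the law $V_\delta$, and
set $\Pr[U=u|X,Y]=[1+\epsilon u(X+\rho Y)]/2$. The conditional means of $U$ given $X$ and
given $Y$ are $\epsilon(1+\rho^2)X$ and $2\epsilon\rho Y$. Using
$h((1+s)/2)=1-s^2/(2\ln2)+O(s^4)$, we find
\be
I(X;U)=\frac{\epsilon^2(1+\rho^2)^2}{2\ln2}+O(\epsilon^4),\qquad
\Theta(U)=\frac{\epsilon^2(1+\rho^2)(1-\rho^2)}{2\ln2}+O(\epsilon^4).
\ee
Thus $\Theta(U)/I(X;U)\to\gamma$ as $\epsilon\to0$. Given $\gamma'>\gamma$, fix a small
$\epsilon$ and take $\ell=nI(X;U)$. By Theorem 1(b) and the Corollary, every
$\delta$-readable family then has $\pc>2^{-\gamma'\ell}$ for large $n$. \hfill$\square$

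For instance, let $\delta=0.05$. A cheater who passes at least half of the time knows, on
average over the runs in which he passes, fewer than ten bits of the message, however long
it is. In general the allowance is of order $1/\delta$ bits, the order extracted by the
attack in Ref.~\cite{chaureply}.

This simple seal is not optimal against a cheater who wants the whole string. He can apply
to each qubit the two Kraus operators proportional to
$(1-\delta)|b\rangle\langle b|+\delta|1-b\rangle\langle1-b|$, $b=0,1$, and win with
probability $[\delta^2+(1-\delta)^2]^n$. At $\delta=0.05$ the exponent of this attack is
$0.144$, whereas the shuffling scheme enforces $h(\delta)=0.286$.

\paragraph{Extension to quantum data:}
Finally, we show that sealing an encryption key, as proposed in Ref.~\cite{ss}, becomes
optimal when the key is sealed by shuffling. A general seal for $n$ unknown qubits has three
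parts. An isometry $\mathcal V$ maps the data into the private and public registers. A test
accepts every state in the range of $\mathcal V$. A publicly known channel maps the public
register to $n$ qubits.

Label the Hermitian Pauli strings by $e\in(\mathbb Z_2^2)^n$ and write them as $\sigma_e$.
Let $|\Phi\rangle$ be $n$ Bell pairs, and $|\Phi_e\rangle=(\sigma_e\otimes\hat I)|\Phi\rangle$.
To grade a copy of the data, we seal one half of $|\Phi\rangle$ and let a referee keep the
other half, $R$. The referee measures the copy and $R$ in the basis $\{|\Phi_e\rangle\}$.
The number of errors is the number $|e|$ of nonzero letters of the outcome.

A family of such seals is $\delta$-readable if the honest copy has $|e|\le n\delta$ with
probability at least $2^{-o(n)}$. Bob returns the public register and keeps an $n$-qubit
register $O$. He wins if Alice accepts and $O$ has at most $n\Delta$ errors. As before, the
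requirement is that reading be detected; we make no claim about tampering by someone who
does not read.

\stmt{Theorem 3}{Let $0<\delta\le3/4$, and let $E_4=\tau(V_\delta)$ for $q=4$ and the
distortion goal $\Delta$. Encrypt the data by $\sigma_x$, with a uniform key $x$
\cite{amtw}, and seal $x$ by the shuffling scheme with $W_Q=W_\delta$. Then the honest copy
always has at most $n\delta$ errors, and $\pc\le2^{-n[E_4-O(\eta)]}$. Every
$\delta$-readable family of seals for quantum data has $\pc\ge2^{-n[E_4+o(1)]}$.}

The honest reader decrypts with $\sigma_y$, so his error is $x+y$, and $|x+y|\le n\delta$.
Given an attack on the data, we construct an attack on the sealed key. The new attacker
prepares $|\Phi\rangle$ himself and runs the given attack with one half in place of the
ciphertext. He then measures $OR$ in the Bell basis, with outcome $g$. Up to a sign,
applying $\sigma_x$ to the first half of $|\Phi\rangle$ is the same as applying it to $R$,
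and the latter commutes with the attack and the test. Hence, jointly with Alice's verdict,
$g+x$ is distributed as the error of $O$ in the real experiment. Claiming the ball of radius
$n\Delta$ around $g$ thus wins with the same probability as the given attack. The upper
bound follows from the Corollary.

For the lower bound, take any seal, and let $L$ be an isometric dilation of its reading
channel. Write $L\mathcal V=\sum_jF_j\otimes|j\rangle$. Here the $F_j$ act on $n$ qubits, and
$j$ labels a basis of the private register together with the environment of $L$. The honest
error has the law $\mu(e)=\sum_j|2^{-n}{\rm Tr}\,\sigma_eF_j|^2$.

For a real function $f$ with $\sum_ef(e)^2=1$, consider Cerf's Pauli cloner \cite{cerf} in
the form
\be
G_f|\chi\rangle=\sum_ef(e)\,(\sigma_e|\chi\rangle)_O\otimes|\Phi_e\rangle .
\ee
This is an isometry. The first half of $|\Phi_e\rangle$ takes the place of the input, and
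Bob keeps the second half. He applies the contraction $L^\dag G_fL$, completed to an
instrument in any way. Alice's accepting operator dominates $\mathcal V\mathcal V^\dag$, so
we may bound his success from below by applying $\mathcal V^\dag$. The resulting vector is
\be
\sum_{j,e}f(e)\,\big[(\sigma_eF_j\otimes\hat I)|\Phi\rangle\big]_{OR}
\otimes(F_j^\dag\sigma_e\otimes\hat I)|\Phi\rangle .
\ee
Its overlap with $|\Phi_g\rangle\otimes|\Phi_g\rangle$ is
$\sum_{e,j}f(e)\,|2^{-n}{\rm Tr}\,\sigma_g\sigma_eF_j|^2=(\mu*f)(g)$, where $*$ denotes
convolution. Therefore
\be
\label{qattack}
\pc\ \ge\sum_{|g|\le n\Delta}(\mu*f)(g)^2 .
\ee

The classical channel $W_n(y|x)=\mu(x+y)$ satisfies Eq.~(\ref{readable}). Lemma 3 and the
Corollary provide functions $f_k$ and balls $A_k$ of radius $n\Delta$ with
\be
4^{-n}\sum_k\sum_{x\in A_k}(\mu*f_k)(x)^2\ge2^{-n[E_4+o(1)]},\qquad
4^{-n}\sum_k\sum_yf_k(y)^2\le1 .
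\ee
Some nonzero $f_k$ thus satisfies
$\sum_{x\in A_k}(\mu*f_k)(x)^2\ge2^{-n[E_4+o(1)]}\sum_yf_k(y)^2$. Normalize this function and
translate it so that its ball is centred at the origin. Inserting it in Eq.~(\ref{qattack})
proves the lower bound. \hfill$\square$

In particular, the optimal exponent for keeping an error-free copy of sealed quantum data
without being caught is $h(\delta)+\delta\log3$.

\end{document}
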